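\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{Cayley graphs with few crossings per edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is $k$-planar if it can be drawn in the plane with at most $k$ crossings on each edge.
The $k$-planar conjecture, which goes back to Georgakopoulos and Papasoglu, states that every connected,
locally finite, quasi-transitive $k$-planar graph is quasi-isometric to a planar graph.
We show that it is false for every $k\ge 1$, even for Cayley graphs.
\end{abstract}

Let $G$ be a graph of bounded degree that is quasi-isometric to a planar graph of bounded degree.
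Routing the edges of $G$ along short paths of the planar graph, we obtain a drawing of $G$ with a bounded number
of crossings on each edge. In general such a drawing says little about the large-scale geometry, since every finite graph
has a subdivision with at most one crossing per edge. Subdivisions, however, are far from homogeneous.
Georgakopoulos and Papasoglu~\cite{gp} asked whether a connected, locally finite, \emph{quasi-transitive} graph with
such a drawing must be quasi-isometric to a planar graph; see also Esperet and Giocanti~\cite{eg}.
The affirmative answer is known as the \emph{$k$-planar conjecture}~\cite{mac26}. We give a counterexample.

\begin{theorem}\label{thm-main}
There is a cubic Cayley graph that is $20$-planar and is not quasi-isometric to any planar graph.
\end{theorem}

Here a graph is \emph{$k$-planar} if it has a drawing in the plane in which no edge passes through a vertex,
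no three edges cross at one point, and each edge has at most $k$ crossings.
It is \emph{quasi-transitive} if its automorphism group has finitely many orbits on the vertices.
A map $f$ between the vertex sets of two connected graphs is a \emph{quasi-isometry} if for some $c\ge 1$ we have
$$\dist(u,v)/c-c\le \dist(f(u),f(v))\le c\dist(u,v)+c$$
for all $u,v$, and every vertex of the target is within distance $c$ of the image.
More generally, $f$ is a \emph{coarse embedding} if it sends adjacent vertices to vertices at bounded distance, and
for every $t$ there is $d$ such that $\dist(u,v)\ge d$ implies $\dist(f(u),f(v))\ge t$.

The constant $20$ has no special meaning. At the cost of a larger degree, it can be replaced by the smallest possible value.

\begin{corollary}\label{cor-one}
There is a locally finite Cayley graph that is $1$-planar and is not quasi-isometric to any planar graph.
\end{corollary}

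The earlier results pointed the other way. Esperet and Giocanti~\cite{eg} proved that a locally finite
quasi-transitive graph that is quasi-isometric to a planar graph is $k$-planar for some $k$, so the conjecture would have
characterized these graphs. MacManus~\cite{mac23} proved that a finitely generated group quasi-isometric to a planar graph
is virtually a free product of free groups and surface groups; in particular, it is finitely presented.
Mackay, MacManus and Spriano~\cite{mms} proved the conjecture for coarsely simply connected graphs, and thus for Cayley graphs
of finitely presented groups. By Theorem~\ref{thm-main}, their hypothesis cannot be dropped.

The conjecture also arises in the study of excluded minors. A map between graphs is \emph{regular} if it is Lipschitz and
its fibres have bounded size. MacManus~\cite[Conjecture~1.1]{mac26} conjectured that a connected, locally finite, quasi-transitive graph
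with a regular map to a bounded-degree graph excluding a countable clique minor is quasi-isometric to a planar graph,
and showed that this is equivalent to the $k$-planar conjecture. Turning the crossings into vertices, we see directly that it fails as well.

\begin{corollary}
There is a cubic Cayley graph that has an injective Lipschitz map to a planar graph of maximum degree four,
but is not quasi-isometric to any planar graph.
\end{corollary}

\bigskip

One of our two obstructions to planarity uses the discrete homotopy argument of Berger, Dvo\v{r}\'ak and Norin~\cite{bdn}.
They encode a separator by a function with values in $\{0,\pm1,\star\}$, where $\pm1$ mark the two sides and
$0$ and $\star$ mark two parts of the separator, and they integrate the differential of this function along walks.
In a grid with diagonals every closed walk is a sum of triangles. This forces a minimal separator
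to be connected, and even to have large tree-width. Their results have since been used to show that $3$-dimensional grids
are not first-order transductions of planar graphs~\cite{gpp}, a property closely tied to $k$-planarity~\cite{hj}.

We use this argument in contrapositive form. Suppose that we can pull the two parts of a separator arbitrarily far apart,
while the graph remains a Cayley graph and the number of crossings per edge remains bounded.
The integral then shows that short closed walks do not generate all closed walks, and so the group is not finitely presented.

The pulling is done by an operation on $4$-regular graphs that we call expansion. It glues copies of a graph together
in a tree-like way, and it replaces each edge by two parallel strands pinched together in the middle.
Distances roughly triple. Each strand now meets twice as many strands as before, but it also consists of two edges,
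so the number of crossings per edge does not grow. The gluing creates new crossings at every vertex, and these must not accumulate.
We avoid this by giving up symmetry in the drawing: we root the tree of copies, and put the new crossings only on edges
that were kept uncrossed for this purpose. Iterating and passing to a limit, we obtain the following.

\begin{theorem}\label{thm-full}
There is a $20$-planar cubic Cayley graph $X$ with the following properties.
\begin{itemize}
\item[(a)] For every $\ell$, some closed walk in $X$ is not a sum of closed walks of length at most $\ell$.
In particular, the group is not finitely presented.
\item[(b)] The graph $X$ has no coarse embedding in a planar graph.
\end{itemize}
\end{theorem}

Either part implies Theorem~\ref{thm-main}: part (a) by the theorem of MacManus~\cite{mac23} quoted above, and part (b)
because quasi-isometries are coarse embeddings. Part (a) is where the argument of~\cite{bdn} is used. For part (b) we pull apart
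a subdivision of $K_{3,3}$ instead of a separator.
The idea of obtaining a group or a vertex-transitive graph as a limit of tree-like amalgams over larger and larger
finite sets is due to Dunwoody~\cite{dun93,dun11}, who used it to construct inaccessible examples.
What we add is a version of it in which the crossings stay under control.

We define expansions in Section~\ref{sec-exp} and draw them in Section~\ref{sec-draw}.
Section~\ref{sec-hom} treats the two obstructions to planarity, and the limit is taken in Section~\ref{sec-limit}.

\section{Expansions and their symmetries}\label{sec-exp}

A \emph{paired graph} is a connected $4$-regular graph, possibly with parallel edges but without loops, in which the four edges
at each vertex are divided into two pairs. The two edges of a pair are \emph{opposite} at this vertex.
Automorphisms of a paired graph are required to preserve the pairs.

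Let $H$ be a paired graph. We first build an auxiliary graph $M$. Start with one copy of $H$.
In each of countably many rounds, attach two new copies of $H$ at every vertex that so far lies in only one copy,
identifying this vertex with the corresponding vertices of the new copies. In the resulting graph $M$, every edge lies in one copy
and every vertex lies in three. The incidence graph of the vertices and the copies is a tree, which we call the \emph{tree of copies}.
In particular, two copies share at most one vertex. Let $\pi:M\to H$ be the natural projection, which is an isomorphism on each copy.

At each vertex of $H$, number the four edges by $\ZZ_4$ so that opposite edges differ by $2$.
At each vertex $x$ of $M$, number the three copies by $\ZZ_3$. If an edge at $x$ lies in the copy number $a$ and projects to the edge number $i$,
then its \emph{label at $x$} is the element $n\in\ZZ_{12}$ with
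$$n\equiv a\pmod 3\qquad\text{and}\qquad n\equiv i\pmod 4.$$
Let $C_x$ be the cycle of length $12$ whose vertices are the edges of $M$ at $x$, two of them being adjacent if their labels differ by $1$.
The graph
$$H'=\bigcup_{x\in V(M)} C_x,$$
with vertex set $E(M)$, is an \emph{expansion} of $H$. Each of its vertices lies on two of the cycles $C_x$.
We make $H'$ a paired graph by declaring two edges at a vertex opposite if they lie on the same cycle $C_x$.

Fix a copy $B$ in $M$ and identify it with $H$. For $v\in V(B)$, let $M_v$ be the component of $M-E(B)$ containing $v$.
The sets $V(M_v)$ partition $V(M)$. The \emph{lobe} $L_v$ is the union of the cycles $C_x$ over $x\in V(M_v)$.
Every edge of $H'$ lies in exactly one lobe. So does every vertex of $H'$, except that an edge $uv$ of $B$ is a vertex
of exactly two lobes, $L_u$ and $L_v$. For $S\subseteq V(B)$, let
$$\widehat S=\bigcup_{v\in S}V(C_v).$$
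We call a set of vertices \emph{connected} if it induces a connected subgraph.

\begin{lemma}\label{lem-basic}
With this notation, the following hold.
\begin{itemize}
\item[(a)] Distinct edges of $B$ are at distance at least $3$ in $H'$.
\item[(b)] The graph $H'$ is simple, and every cycle $C_x$ is induced.
\item[(c)] For $u,v\in V(B)$, we have $\dist_{H'}(L_u,L_v)\ge 3(\dist_H(u,v)-1)$.
\item[(d)] If $S\subseteq V(B)$ is finite and connected, then $\widehat S$ is connected and $|\widehat S|\le 12|S|$.
\end{itemize}
\end{lemma}
\begin{proof}
Any three consecutive vertices of a cycle $C_x$ belong to three different copies. Hence, no two edges of $B$ are adjacent in $H'$.
An edge $f\in E(M)\setminus E(B)$ has at most one end $x$ in $B$, and at most one of its neighbors on $C_x$ belongs to $B$.
Thus, no two edges of $B$ have a common neighbor, which gives (a).

Suppose that an edge of $C_y$, where $y\neq x$, joins two vertices of $C_x$. These are two edges of $M$ between $x$ and $y$,
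and so they lie in the same copy. This contradicts (a), and (b) follows.

For (c), assume that $u\ne v$, and consider a path from $L_u$ to $L_v$. Let $e_1,\ldots,e_n$ be its vertices that belong to $E(B)$, in order.
The path can change lobes only at these vertices. Therefore, $n\ge1$, the edge $e_1$ is incident with $u$, the edge $e_n$ is incident with $v$,
and $e_i$ and $e_{i+1}$ have a common end for each $i<n$. It follows that $n\ge\dist_H(u,v)$, and by (a) the path has length at least $3(n-1)$.

Finally, $C_u$ and $C_v$ intersect whenever $u$ and $v$ are adjacent, which gives (d).
\end{proof}

Each expansion uses up some symmetry, and we need to know exactly how much.
A walk $v_0e_1v_1\ldots e_sv_s$ in a paired graph is \emph{turning} if for $1\le i<s$, the edges $e_i$ and $e_{i+1}$
are neither equal nor opposite at $v_i$. The turning walks of length one are the directed edges, or \emph{arcs}.
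A group acts \emph{regularly} on a set if for any two elements of the set, exactly one element of the group maps the first to the second.

\begin{lemma}\label{lem-sym}
Let $H'$ be an expansion of $H$, and let $s\ge 2$. If a group $\Gamma$ of automorphisms of $H$ acts regularly on the turning walks of length $s$,
then some group of automorphisms of $H'$ acts regularly on the turning walks of length $s-1$.
\end{lemma}
\begin{proof}
A \emph{lift} of $\gamma\in\Gamma$ is an automorphism $\delta$ of $M$ that satisfies $\pi\delta=\gamma\pi$, maps copies to copies,
and induces an isomorphism from $C_x$ to $C_{\delta(x)}$ for every $x$. The lifts of all elements of $\Gamma$ form a group $\Gamma'$,
which acts on the paired graph $H'$.

We claim that for each $\gamma\in\Gamma$ and any two copies $B$ and $B'$, exactly one lift $\delta$ of $\gamma$ maps $B$ to $B'$.
Once the image of a copy is known, the equation $\pi\delta=\gamma\pi$ determines $\delta$ on this copy.
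Suppose that $\delta$ has been defined on just one of the copies containing a vertex $x$.
Since $\gamma$ preserves the pairs, it maps the edge number $i$ at $\pi(x)$ to the edge number $\eps i+c$ at $\gamma\pi(x)$,
for a unique $\eps\in\{\pm1\}$ and $c\in\ZZ_4$. In terms of labels, the isomorphisms from $C_x$ to $C_{\delta(x)}$ compatible with this map
are the three maps $n\mapsto\eps n+b$ with $b\equiv c\pmod 4$. Each of them maps copies to copies, by $a\mapsto \eps a+b\pmod 3$,
and exactly one agrees with $\delta$ on the copy where $\delta$ is already defined. This determines the images of the other two copies at $x$.
Proceeding outwards from $B$ in the tree of copies, we define $\delta$ everywhere, with no choices and no conflicts.
The induced map of the tree of copies to itself is locally bijective, and hence bijective. Thus, $\delta$ is an automorphism, and the claim holds.

Call a walk $x_0e_1x_1\ldots e_sx_s$ in $M$ \emph{sharp} if $e_i$ and $e_{i+1}$ are adjacent on $C_{x_i}$ for $1\le i<s$.
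As $s\ge2$, reading off the sequence $e_1,\ldots,e_s$ gives a bijection from the sharp walks of length $s$ to the turning walks of length $s-1$ in $H'$.
So it suffices to show that $\Gamma'$ acts regularly on the sharp walks of length $s$.

The two neighbors of $e$ on $C_x$ project to the two edges at $\pi(x)$ that are neither equal nor opposite to $\pi(e)$.
Hence, a sharp walk projects to a turning walk, and it is determined by this projection together with its first arc.
Let $W_1$ and $W_2$ be sharp walks of length $s$. Exactly one $\gamma\in\Gamma$ maps $\pi(W_1)$ to $\pi(W_2)$,
and exactly one lift of $\gamma$ maps the copy containing the first edge of $W_1$ to the copy containing the first edge of $W_2$.
This lift maps the first arc of $W_1$ to the first arc of $W_2$, and thus it maps $W_1$ to $W_2$. No other element of $\Gamma'$ does so.
\end{proof}

As the initial supply of symmetry we use doubled cycles, which are close relatives of the graphs of Praeger and Xu~\cite{px}.
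For $r\ge3$, let $D_r$ be the cycle of length $r$ with each edge replaced by two parallel edges, which are opposite at both ends.
Let $Y_r$ be obtained from $D_r$ by $r-1$ successive expansions.

\begin{corollary}\label{cor-arcs}
For every $r\ge3$, some group $\Gamma_r$ of automorphisms of $Y_r$ acts regularly on the arcs of $Y_r$.
\end{corollary}
\begin{proof}
A turning walk of length $r$ in $D_r$ goes around the cycle once and uses one edge of each parallel pair.
Rotations, reflections and exchanges of parallel edges take any such walk to any other, and only the identity fixes one.
Now apply Lemma~\ref{lem-sym} with $s=r,r-1,\ldots,2$.
\end{proof}

\section{Drawings of expansions}\label{sec-draw}

For the induction we need slightly more than $20$-planarity. A paired graph $H$ is \emph{good} if for every $w\in V(H)$,
every finite subgraph of $H$ has a $20$-planar drawing in which no edge incident with $w$ is crossed.
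The graphs $D_r$ are planar, and thus good.

\begin{lemma}\label{lem-draw}
Every expansion of a good paired graph is good.
\end{lemma}
\begin{proof}
Let $H'$ be an expansion of a good paired graph $H$, with auxiliary graph $M$.
Let $w\in V(H')$, and let $F$ be a finite subgraph of $H'$.
Enlarging $F$, we can assume that $F=H'[E(N)]$ for a finite connected subgraph $N$ of $M$ containing the edge $w$.

Root the tree of copies at the copy $B_0$ containing $w$. Of the three copies containing a vertex $x$ of $M$,
the one nearest to $B_0$ is the \emph{upper copy at $x$}, and the other two \emph{hang at $x$}.
The eight edges at $x$ in the copies hanging at $x$ are the \emph{stems at $x$}.
Each copy other than $B_0$ hangs at exactly one vertex. Hence, an edge is a stem at no more than one of its ends, and $w$ is not a stem.
Every third vertex of $C_x$ belongs to the upper copy. Thus, on $C_x$, each stem at $x$ has one neighbor in the upper copy,
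and its other neighbor is a stem at $x$.

We first draw $N$. Since $H$ is good, $N\cap B_0$ has a $20$-planar drawing with $w$ uncrossed.
For every copy $B$ that hangs at a vertex $x$ and contains an edge of $N$, the graph $N\cap B$ contains $x$, and it has a $20$-planar drawing
with the edges at $x$ uncrossed. We can assume that $x$ lies on the outer face of this drawing.
Taking the copies in order of their distance from $B_0$, we insert each such drawing into a face incident with $x$.
This creates no new crossings, and so we obtain a $20$-planar drawing of $N$ in which neither $w$ nor any stem is crossed.

Next, replace each vertex $x$ of $N$ by a small round disk $\Delta_x$, and each edge of $N$ by two closely parallel curves
between the disks of its ends. We call these curves the \emph{lanes} of the edge, and their ends on the boundary of $\Delta_x$
the \emph{ports} of the edge at $x$. Lanes are disjoint, except that at each crossing of $N$ the two lanes of one edge cross
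the two lanes of the other. We place the vertices of $F$ as follows.
\begin{itemize}
\item Suppose that $e\in E(N)$ is not a stem. Choose a point of $e$ with at most $10$ crossings of $e$ on either side.
Pinch the two lanes of $e$ together at this point, and place the vertex $e$ there.
\item Suppose that $f\in E(N)$ is a stem at $x$, and let $e$ be its neighbor on $C_x$ in the upper copy.
If $e\in E(N)$, place $f$ at a port of $e$ at $x$, using different ports for the two neighbors of $e$ on $C_x$.
Otherwise, place $f$ at an unused point of the boundary of $\Delta_x$ that is not a port.
\end{itemize}
Each edge of $F$ lies on some cycle $C_x$ and joins a stem $f$ at $x$ to another vertex $e$. There are three cases.
\begin{itemize}
\item[(1)] If $e$ is in the upper copy at $x$ and is not a stem, follow the lane of $e$ from the pinch to the port at which $f$ is placed.
\item[(2)] If $e$ is in the upper copy at $x$ and is a stem at its other end $y$, then $e$ is placed on the boundary of $\Delta_y$,
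and $f$ is placed at the end of a lane of $e$. Follow a straight chord of $\Delta_y$ from the vertex $e$ to the other end of this lane,
and then follow the lane to $f$.
\item[(3)] If $e$ is a stem at $x$, join $e$ to $f$ by a straight chord of $\Delta_x$.
\end{itemize}
No segment of a lane is used twice. No edge passes through a vertex, since a stem at $y$ has no vertex placed at its ports at $y$.
After a small perturbation, no three chords cross at one point.

An edge of type (1) does not enter the interior of any disk. It passes at most $10$ crossings of $N$, and it meets at most two edges at each of them.
Hence, it has at most $20$ crossings. An edge of type (2) or (3) contains exactly one chord, and it has no crossings outside this chord,
because the stems are uncrossed in the drawing of $N$. A disk contains at most $8\cdot2$ chords of type (2) and at most $4$ chords of type (3),
so such an edge has at most $19$ crossings. Finally, all edges of $F$ incident with $w$ are of type (1) and follow the lanes of $w$.
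Therefore, they are uncrossed.
\end{proof}

To return to infinite graphs, we use a standard compactness argument.

\begin{lemma}\label{lem-compact}
If every finite subgraph of a countable graph $G$ is $k$-planar, then $G$ is $k$-planar.
\end{lemma}
\begin{proof}
Subdivide each edge $3k$ times, and divide its new vertices into $k$ consecutive triples.
Let $\mu$ be a set of disjoint pairs of triples, with the two triples of each pair on different edges.
Form $G_\mu$ as follows: for each pair $\{abc,a'b'c'\}\in\mu$, identify $b$ with $b'$ and add the cycle $aa'cc'$.
A plane embedding of $G_\mu$ gives a $k$-planar drawing of $G$, in which the center of each added wheel is a crossing.
Conversely, a $k$-planar drawing of a finite graph $F$ gives a set $\mu$ such that $F_\mu$ is planar.

Let $F^1\subseteq F^2\subseteq\cdots$ be finite graphs with union $G$, and choose $\mu_n$ so that $F^n_{\mu_n}$ is planar.
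Pass to a subsequence along which the membership of each pair in $\mu_n$ stabilizes, and let $\mu$ be the limit.
Every finite subgraph of $G_\mu$ is a subgraph of some $F^n_{\mu_n}$.
A countable graph whose finite subgraphs are planar is planar~\cite{ds}, and so $G_\mu$ is planar.
\end{proof}

\section{Separators and homotopy}\label{sec-hom}

We use the calculus of~\cite{bdn}. Let $G$ be a graph and let $g:V(G)\to\{0,\pm1,\star\}$.
For an arc from $u$ to $v$, let $dg(u,v)=0$ if $g(u)=\star$ or $g(v)=\star$, and let $dg(u,v)=g(v)-g(u)$ otherwise.
For a walk $W$, let $\int_W dg$ be the sum of $dg$ over the steps of $W$.
We say that $W$ is the \emph{sum} of walks $W_1,\ldots,W_n$ if for each arc, the net number of times it is traversed by $W$
is the sum of the corresponding numbers for $W_1,\ldots,W_n$. Since $dg$ changes sign when an arc is reversed, we then have
$\int_Wdg=\sum_i\int_{W_i}dg$.

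A \emph{$t$-split} in $G$ consists of such a function $g$ and two finite connected sets $P,Q\subseteq V(G)$ such that
\begin{itemize}
\item no vertex of value $1$ is adjacent to a vertex of value $-1$,
\item every vertex of value $0$ is at distance at least $t$ from every vertex of value $\star$,
\item $P$ contains no vertex of value $\star$, and $Q$ contains no vertex of value $0$, and
\item $P\cap Q$ contains a vertex of value $-1$ and a vertex of value $1$.
\end{itemize}
Its \emph{size} is $|P\cup Q|$. Thus, a split is a separator with two distant parts, either of which can be crossed without touching the other.
The next lemma is the argument by which minimal separators are shown to be connected in~\cite{bdn},
with short closed walks in place of triangles.

\begin{lemma}\label{lem-homotopy}
If $G$ has a $t$-split, then some closed walk in $G$ is not a sum of closed walks of length less than $2t$.
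\end{lemma}
\begin{proof}
If a walk from $u$ to $v$ avoids the value $\star$, then its integral telescopes to $g(v)-g(u)$.
If a walk avoids the value $0$, then $dg$ vanishes on each of its steps.
A closed walk of length less than $2t$ avoids one of these two values, and so its integral is $0$.

Let $u,v\in P\cap Q$ have values $-1$ and $1$, respectively. The closed walk that goes from $u$ to $v$ in $P$ and returns in $Q$
has integral $2+0\neq0$.
\end{proof}

Expansions create splits and then widen them.

\begin{lemma}\label{lem-split}
Let $H'$ be an expansion of $H$. Then $H'$ has a $2$-split of size $12$.
If $H$ has a $t$-split of size $n$, where $t\ge2$, then $H'$ has a $3(t-1)$-split of size at most $12n$.
\end{lemma}
\begin{proof}
Consider a cycle $C_x=c_0c_1\ldots c_{11}$. Give the value $-1$ to $c_0$, the value $\star$ to $c_{11}$,
the value $0$ to the other three neighbors of $c_0$, and the value $1$ to all remaining vertices.
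Let $y$ be the other end of the edge $c_0$ of $M$, and take the lobes with respect to the copy containing $c_0$.
The two neighbors of $c_0$ on $C_y$ lie only in $L_y$, and $c_{11}$ lies only in $L_x$.
Hence, these two neighbors are not on $C_x$ and are not adjacent to $c_{11}$. By Lemma~\ref{lem-basic}(b), $c_1$ is not adjacent to $c_{11}$ either.
The sets $P=\{c_0,\ldots,c_6\}$ and $Q=\{c_6,\ldots,c_{11},c_0\}$ thus complete a $2$-split.

Now let $(g,P,Q)$ be a $t$-split in $H$, and identify $H$ with a copy $B$.
If a vertex of $H'$ lies only in the lobe $L_v$, give it the value $g(v)$.
Consider an edge $uv$ of $B$. If one of $g(u)$ and $g(v)$ is $\pm1$, give this value to $uv$; this is unambiguous by the first condition
in the definition of a split. Otherwise, $g(u)=g(v)\in\{0,\star\}$ since $t\ge 2$, and we give this common value to $uv$.
Let $g'$ be the resulting function.

If $g(v)=\pm1$, then $g'$ equals $g(v)$ on all of $L_v$. If $g(v)\in\{0,\star\}$, then $g'$ equals $g(v)$ on $L_v$,
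except that it may be $\pm1$ on some edges of $B$, and these are pairwise non-adjacent in $H'$.
As each edge of $H'$ lies in a lobe, no edge joins the values $1$ and $-1$.
Moreover, the value $0$ occurs only in lobes $L_v$ with $g(v)=0$, and the value $\star$ only in lobes $L_v$ with $g(v)=\star$.
By Lemma~\ref{lem-basic}(c) and (d), the triple $(g',\widehat P,\widehat Q)$ is a $3(t-1)$-split of size at most $12n$.
\end{proof}

The same mechanism pulls apart a non-planar subgraph. A \emph{$t$-model} in $G$ assigns a vertex of $G$ to each vertex of $K_{3,3}$,
and a finite connected set of vertices of $G$ to each edge of $K_{3,3}$. We require that the set of an edge contains the vertices assigned
to its ends, and that the sets of any two edges without a common end are at distance at least $t$.
The \emph{size} of the model is the number of vertices in the union of the nine sets.

\begin{lemma}\label{lem-model}
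Let $H'$ be an expansion of $H$. If $H$ is itself an expansion, then $H'$ has a $2$-model of size at most $408$.
If $H$ has a $t$-model of size $n$, where $t\ge2$, then $H'$ has a $3(t-1)$-model of size at most $12n$.
\end{lemma}
\begin{proof}
For the second claim, identify $H$ with a copy, replace each assigned vertex $v$ by a vertex of $C_v$ and each assigned set $S$ by $\widehat S$,
and apply Lemma~\ref{lem-basic}(c) and (d).

For the first claim, fix $x\in V(M)$, and let $c_n$ be the edge with label $n$ at $x$.
For $a\in\{0,2,4\}$, the edges $c_a$ and $c_{a+6}$ lie in one copy $B_a$ and are opposite in it. The three copies $B_a$ are distinct.
Since $H$ is an expansion, $c_a$ and $c_{a+6}$ lie on an induced cycle $Z_a$ of length $12$ in $B_a$, by Lemma~\ref{lem-basic}(b).
Let
$$R_a=\bigcup_{y\in V(Z_a)\setminus\{x\}}V(C_y).$$
This set is connected, it has at most $132$ vertices, and it meets $C_x$ exactly in $c_a$ and $c_{a+6}$.
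Regard $K_{3,3}$ as the hexagon $c_0c_2\ldots c_{10}$ with its three long diagonals.
Assign the set $\{c_{2i},c_{2i+1},c_{2i+2}\}$ to the side $c_{2i}c_{2i+2}$, and the set $R_a$ to the diagonal $c_ac_{a+6}$.
The size is at most $12+3\cdot132=408$.

It remains to check the distances. The sets of two disjoint sides are at distance at least $2$, as $C_x$ is induced.
Deleting $x$ from the tree of copies divides the copies, and thus the vertices of $H'$, into three \emph{branches}.
Every edge of $H'$ between different branches lies on $C_x$. The three sets $R_a$ lie in different branches,
and they meet $C_x$ only in vertices with even labels. Hence, they are pairwise at distance at least $2$.

Finally, the sides disjoint from the diagonal $c_ac_{a+6}$ use only the vertices $c_{a\pm2}$, $c_{a\pm3}$ and $c_{a\pm4}$.
None of these is in $R_a$ or is joined to $R_a$ by an edge of $C_x$. Only $c_{a+3}$ and $c_{a-3}$ are in the branch of $R_a$.
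Each of these two is an edge of $B_a$ from $x$ to a vertex $y\notin V(Z_a)$. Its neighbors on $C_y$ are not edges of $B_a$,
and so they lie only in the lobe $L_y$ with respect to $B_a$. Therefore, they are not in $R_a$.
\end{proof}

\section{The limit graph}\label{sec-limit}

Let $X_r$ be the graph whose vertices are the arcs of $Y_r$. Two arcs are adjacent if one is the reverse of the other,
or if they have the same tail and their edges are neither equal nor opposite at this tail.
In other words, $X_r$ is the cubic graph obtained from $Y_r$ by replacing each vertex with a cycle of length four.

\begin{lemma}\label{lem-approx}
Each $X_r$ is a Cayley graph of $\Gamma_r$, and its finite subgraphs are $20$-planar.
For every $t$ there is $n(t)$ such that for all sufficiently large $r$, the graph $X_r$ has a $t$-split and a $t$-model,
both of size at most $n(t)$.
\end{lemma}
\begin{proof}
The graph $X_r$ is simple and connected, and $\Gamma_r$ acts regularly on its vertices by Corollary~\ref{cor-arcs}.
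Hence, it is the Cayley graph of $\Gamma_r$ with respect to the three elements that send a fixed vertex to its neighbors.
By Lemma~\ref{lem-draw}, the finite subgraphs of $Y_r$ are $20$-planar. The cycle replacing a vertex can be drawn by chords of a small disk
around this vertex, with at most one crossing. So the finite subgraphs of $X_r$ are $20$-planar as well.

Iterating the map $t\mapsto3(t-1)$ from $2$ gives the unbounded sequence $2,3,6,15,\ldots$.
Suppose that it reaches or exceeds the given $t$ after $j$ steps, and let $r\ge j+3$.
Applying Lemmas~\ref{lem-split} and~\ref{lem-model} to the last $j+1$ expansions in the construction of $Y_r$,
we obtain a $t$-split and a $t$-model in $Y_r$, both of size at most $408\cdot12^j$.
Pull them back along the map that sends each arc to its tail, choosing one preimage for each assigned vertex of the model.
This map does not increase distances, and the preimage of a connected set is connected.
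Thus, we can take $n(t)=4\cdot408\cdot12^j$.
\end{proof}

All the properties in Lemma~\ref{lem-approx} are local, and so they survive in a limit.

\begin{proof}[Proof of Theorem~\ref{thm-full}]
Using its three generators, write $\Gamma_r$ as the quotient of the free group $F_3$ by a normal subgroup $K_r$.
Pass to a subsequence along which the membership of each element of $F_3$ in $K_r$ stabilizes.
The limit $K$ is a normal subgroup. Let $\Gamma=F_3/K$, and let $X$ be its Cayley graph with respect to the three generators.
For every $\rho$, the balls of radius $\rho$ around the identity in $X$ and in $X_r$ coincide for all sufficiently large $r$ in the subsequence.
Hence, $X$ is cubic, and it is $20$-planar by Lemmas~\ref{lem-approx} and~\ref{lem-compact}.

Fix $t$, and let $(g_r,P_r,Q_r)$ be a $t$-split in $X_r$ of size at most $n(t)$.
After a translation, the connected set $P_r\cup Q_r$ contains the identity, and thus lies in the ball of radius $n(t)$.
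Pass to a further subsequence along which $P_r$ and $Q_r$ do not depend on $r$, and $g_r(v)$ stabilizes for each $v\in V(X)$.
A violation of the definition of a split would be visible in a finite ball, and so the limit is a $t$-split in $X$.
Since $t$ is arbitrary, Lemma~\ref{lem-homotopy} gives the first claim of (a).
If $\Gamma$ were finitely presented, every closed walk in $X$ would be a sum of closed walks given by the finitely many relators
and their inverses. This proves (a).

Similarly, translate a $t$-model in $X_r$ of size at most $n(t)$ into the ball of radius $n(t)$.
When $r$ is so large that the balls of radius $n(t)+t$ in $X_r$ and $X$ coincide, this gives a $t$-model in $X$.
Suppose that $f$ is a coarse embedding of $X$ in a planar graph $G$, sending adjacent vertices to vertices at distance at most $c$.
Choose $t$ so that vertices at distance at least $t$ are sent to vertices at distance greater than $2c$, and take a $t$-model in $X$.
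For each edge of $K_{3,3}$, choose a path in its set between the vertices assigned to its ends.
Apply $f$ to this path, and join consecutive images by paths of length at most $c$.
We obtain nine walks in a finite subgraph of $G$, and the walks of edges without a common end are vertex-disjoint.
A plane embedding of this subgraph gives a continuous map from $K_{3,3}$ to the plane in which any two edges without a common end
have disjoint images. By the theorem of van Kampen and Hanani--Tutte~\cite{vk,tutte}, no such map exists. This proves (b).
\end{proof}

It remains to reduce the number of crossings to one. Subdividing edges does this, and a free product restores the transitivity.

\begin{proof}[Proof of Corollary~\ref{cor-one}]
Let $X$ and $\Gamma$ be as above, and let $S$ be the set of the three neighbors of the identity in $X$.
Let $Z$ be the graph obtained from the vertex set $\Gamma$ by adding, for each $\gamma\in\Gamma$ and $s\in S$,
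a new path of length $40$ from $\gamma$ to $\gamma s$. Thus, $Z$ arises from $X$ by doubling each edge and then subdividing.
Doubling the edges of a $20$-planar drawing gives a $40$-planar one, so the finite subgraphs of $Z$ are $1$-planar.

Let $\Lambda$ be the free product of $\Gamma$ with the free group on symbols $z_{s,i}$, where $s\in S$ and $1\le i\le39$.
Put $z_{s,0}=1$ and $z_{s,40}=s$. Let $X^*$ be the Cayley graph of $\Lambda$ with respect to the generators $z_{s,i-1}^{-1}z_{s,i}$,
where $s\in S$ and $1\le i\le40$. Its edges join $\lambda z_{s,i-1}$ to $\lambda z_{s,i}$ for $\lambda\in\Lambda$,
and the edges with $\lambda$ in one left coset of $\Gamma$ form a copy of $Z$.
By the normal form theorem for free products, the incidence graph of the vertices of $X^*$ and these copies is a tree.
Gluing drawings at cut vertices and using Lemma~\ref{lem-compact}, we see that $X^*$ is $1$-planar.

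Each copy of $Z$ is an isometric subgraph of $X^*$, and so $X$ has a coarse embedding in $X^*$.
By Theorem~\ref{thm-full}(b), the graph $X^*$ is not quasi-isometric to a planar graph.
\end{proof}

The construction relies on finite separators and on elements of finite order.
It does not decide the $k$-planar conjecture for one-ended graphs or for torsion-free groups.

\end{document}
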